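\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{\normalfont\scshape Theorem}[section]
\newtheorem{prop}[thm]{\normalfont\scshape Proposition}
\newtheorem{lem}[thm]{\normalfont\scshape Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{\normalfont\scshape Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Alt}{\mathcal{A}}
\newcommand{\Ker}{\mathcal{K}}
\newcommand{\quot}{\mathrm{quot}}
\newcommand{\core}{\mathrm{core}}
\newcommand{\spn}{\mathrm{span}}

\title{An elementary proof of the wreath Tesler identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

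\begin{abstract}
Romero and Wen proved a Tesler identity for wreath Macdonald polynomials with $r>2$ colors by means of quantum toroidal and shuffle algebras.
We give a short proof from Haiman's triangularity axioms, whose only inputs are the abacus, the bialternant formula, and the Cauchy identity.
The main tool is a commuting family of difference operators on alternating polynomials.
The proof works for every $r\ge 1$, and so covers the missing case $r=2$.
It also yields the shifted Tesler identities, Macdonald--Koornwinder duality, and the existence of the wreath Macdonald polynomials.
\end{abstract}
\maketitle

\section{Introduction}
The modified Macdonald polynomials $H_\lambda$ obey a symmetry that exchanges the partition labeling the polynomial with the partition labeling a point of evaluation.
Give the box $\square=(a,b)$ the character $\chi_\square=q^at^b$, and put
\[
M:=(1-q)(1-t),\qquad B_\lambda:=\sum_{\square\in\lambda}\chi_\square,\qquad D_\lambda:=MB_\lambda-1.
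\]
The symmetry, known as \textit{Macdonald--Koornwinder duality} (cf.\ \cite[VI.6]{Mac}), reads
\begin{equation}\label{MK1}
\frac{H_\lambda[1+uD_\mu]}{\prod_{\square\in\lambda}(1-u\chi_\square)}
=\frac{H_\mu[1+uD_\lambda]}{\prod_{\square\in\mu}(1-u\chi_\square)}.
\end{equation}
Garsia, Haiman, and Tesler \cite{GHT} derived it from the \textit{Tesler identity}
\begin{equation}\label{Tes1}
\nabla\Big(\Omega[-X/M]\,H_\lambda[X+1]\Big)=\Omega[-XD_\lambda/M].
\end{equation}
Here $\Omega=\sum_n h_n$, and $\nabla$ multiplies $H_\lambda$ by $\prod_{\square\in\lambda}(-\chi_\square)$.
Romero and Wen \cite{RW} extended \eqref{Tes1}, and with it \eqref{MK1}, to the wreath setting.
We will go in the opposite direction, proving the duality first.

\subsection{Wreath Macdonald polynomials}
Fix $r\ge1$, set $\KK=\QQ(q,t)$, and let $\Lambda$ be the ring of symmetric functions over $\KK$ in $r$ alphabets $X^{(i)}$, $i\in\ZZ/r\ZZ$.
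For each $r$-core $\alpha$, Haiman \cite{Haiman} defined a basis $\{H_\lambda\}$ of $\Lambda$, indexed by the set $\PP_\alpha$ of partitions with $r$-core $\alpha$.
Its existence was first established by Bezrukavnikov and Finkelberg \cite{BF}.

We state the results in the notation of \cite{RW}.
The box $(a,b)$ and the monomial $q^at^b$ have \textit{color} $b-a$ mod $r$, and $Y^{(i)}$ is the color $i$ part of a series $Y$ in $q,t$.
The plethysm $\sigma$ sends $X^{(i)}$ to $X^{(i+1)}$, and $\TT[X^{(i)}]$ sends $X^{(i)}$ to $X^{(i)}+1$.
The symbol $f[\iota D_\lambda^\bullet]$ denotes the evaluation $X^{(i)}\mapsto D_\lambda^{(-i)}$.
The actions of $\sigma$ and $w_0$ on $r$-cores are recalled in \ref{Cores}.
For $\lambda\in\PP_\alpha$, set
\[
\nabla_\alpha H_\lambda:=\Bigg(\prod_{\substack{\square\in\lambda/\alpha\\ \text{color }0}}(-\chi_\square)\Bigg)H_\lambda,
\qquad
\EE_\lambda:=\Omega\Bigg[\sum_{i\in\ZZ/r\ZZ}X^{(i)}\left(\frac{D_\lambda}{(1-q)(t-1)}\right)^{(i)}\Bigg].
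\]

\subsubsection{Main result}
For $r>2$, the following is \cite[Theorem 1.1]{RW}.

\begin{thm}\label{Main}
Let $r\ge1$, let $\alpha$ be an $r$-core, and put
\[
\mathsf{V}_\alpha:=\nabla_\alpha\,\Omega\left[\frac{X^{(0)}}{(1-q\sigma^{-1})(t\sigma-1)}\right]\TT[X^{(0)}]\,\nabla_\alpha .
\]
For every $\lambda\in\PP_\alpha$,
\[
\nabla_\alpha H_\lambda=H_\lambda[\iota D^\bullet_{w_0\alpha}]\,H_\lambda
\qquad\text{and}\qquad
\EE_\lambda=\mathsf{V}_\alpha\left(\frac{H_\lambda}{H_\lambda[\iota D^\bullet_{w_0\alpha}]}\right).
\]
\end{thm}

\subsubsection{Symmetry of nabla}
The same argument gives the shifted identity \cite[Theorem 1.2]{RW}, again for all $r$.
Write $\sigma^{-k}$ for the operator $f\mapsto f[\sigma^{-k}X^\bullet]$ on $\Lambda$.

\begin{thm}\label{Shifted}
For $r\ge 1$ and $k\in\ZZ/r\ZZ$, we have $\sigma^{-k}\nabla_\alpha\sigma^k=\nabla_{\sigma^{-k}\alpha}$.
Consequently, for $\lambda\in\PP_\alpha$,
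\[
\EE_\lambda[\sigma^{-k}X^\bullet]=
\nabla_{\sigma^{-k}\alpha}\,\Omega\left[\frac{X^{(-k)}}{(1-q\sigma^{-1})(t\sigma-1)}\right]\TT[X^{(-k)}]\,\nabla_{\sigma^{-k}\alpha}
\left(\frac{H_\lambda[\sigma^{-k}X^\bullet]}{H_\lambda[\iota D^\bullet_{w_0\alpha}]}\right).
\]
\end{thm}

\subsection{Methods}
The proof in \cite{RW}, which is the only earlier one we know of, is built on eigenoperators for $H_\lambda$.
These come from the quantum toroidal algebra, its Miki automorphism, and its shuffle presentation, by way of \cite{Tsym,Wen,OSW}.
Applying them takes two long iterated residue computations.
The toroidal input is also the reason for the restriction $r>2$, both there and in the later work \cite{RW2,AW}.

We use no eigenoperators and none of the results of these papers.
An eigenoperator has to preserve the core, and this forces it to involve all the colors at once.
If the core is allowed to change, one can work with operators $A_m$ that are as simple as Macdonald's; see \eqref{ADef}.

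\subsubsection{Duality}
The $A_m$ commute, and they act on evaluations at partitions by adding vertical strips.
Hence some polynomial $C_\lambda$ in the $A_m$ turns evaluation at $\varnothing$ into evaluation at $\lambda$.
Applying $C_\lambda$ to the Vandermonde determinant gives a function $Q_\lambda$, and $C_\lambda C_\mu=C_\mu C_\lambda$ says that the value of $Q_\lambda$ at $\mu$ is symmetric in $\lambda$ and $\mu$.

Letting difference operators act on evaluations is Koornwinder's idea \cite[VI.6]{Mac}.
Generating all evaluations from a single one, so that Pieri rules are not needed, is the strategy of \cite[\S4.2]{RW}, where it is credited to Mellit.
For $r=1$, the $A_m$ are Macdonald's operators with an extra monomial factor, as in the raising operators of \cite{KN}, and their commutativity amounts to an identity of Ruijsenaars \cite{Rui}.
For $r>1$, their shape was suggested by the minuscule monopole operators of \cite{BFN} and by the action of the Hall algebra of the cyclic quiver on Fock space \cite{VV}.

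\subsubsection{Interpolation}
To identify $Q_\lambda$ with $H_\lambda$, we add lower order terms to $A_m$.
The same construction then produces interpolation polynomials whose top components are the $Q_\lambda$.
One of Haiman's two triangularities can be read off from the operators.
The other follows because the interpolation problem is invariant under transposition.

For $r=1$, interpolation polynomials and their difference operators are due to Knop, Sahi, and Okounkov \cite{KS,Knop,Sahi,Oko}.
The wreath versions first appeared in \cite[\S6.2]{RW}, as an application of Theorem \ref{Main}.
Here they come first, and once they and the duality are available, the theorem is linear algebra.

\subsection{Outline}
\begin{itemize}
\item Section \ref{WreathSec} fixes conventions and recalls the pairing on $\Lambda$.
\item Section \ref{OpSec} introduces the operators $A_m$ and proves three lemmas about them.
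\item Section \ref{DualSec} constructs $H_\lambda$ and proves Macdonald--Koornwinder duality.
\item Section \ref{TeslerSec} deduces Theorems \ref{Main} and \ref{Shifted}.
\end{itemize}

\section{Wreath Macdonald theory}\label{WreathSec}
All congruences are modulo $r$.
We write $F\doteq G$ if $F=\pm q^at^bG$ for some $a,b\in\ZZ$.

\subsection{Partitions}
\subsubsection{Basic notation}
The boxes of $\lambda$ are the pairs $(a,b)$ with $b\ge0$ and $0\le a<\lambda_{b+1}$, and the content of $(a,b)$ is $b-a$.
The transpose is ${}^t\lambda$, and $\le$ is the dominance order on partitions of equal size.
Summing row by row gives, for $N\ge\ell(\lambda)$,
\begin{equation}\label{DRows}
D_\lambda=(t-1)\sum_{j=1}^Nq^{\lambda_j}t^{j-1}-t^N.
\end{equation}

\subsubsection{Cores and quotients}\label{Cores}
We recall the abacus \cite[I.1, Example 8]{Mac}.
Take $N\ge\ell(\lambda)$ and put $\beta_j(\lambda)=\lambda_j+N-j$ for $1\le j\le N$.
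View $\beta_j$ as a bead at \textit{level} $\lfloor\beta_j/r\rfloor$ on the \textit{runner} $i\in\ZZ/r\ZZ$ with $\beta_j\equiv N-1-i$.
If runner $i$ has $N_i$ beads, their levels are $\lambda^{(i)}_s+N_i-s$, $1\le s\le N_i$, for a partition $\lambda^{(i)}$.
The tuple of these partitions is $\quot(\lambda)$, and we call $\|\lambda\|:=\sum_i|\lambda^{(i)}|$ the \textit{weight} of $\lambda$.
Sliding all beads down to the lowest levels gives $\core(\lambda)$.
The \textit{charges} are
\[
c_i:=\#\{0\le p<N \mid p\equiv i\}-N_i .
\]
The quotient, core, and charges do not depend on $N$.
They agree with those of \cite{RW}, whose white beads sit at the positions $N-1-\beta_j$.

The charges identify $r$-cores with integer vectors of sum zero.
If $\alpha$ has charges $(c_i)$, then $\sigma\alpha$ and $w_0\alpha$ are the cores with charges $(c_{i-1})$ and $(c_{-1-i})$.
The map $\quot$ is a bijection from $\PP_\alpha$ to $r$-tuples of partitions.
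For $\lambda\in\PP_\alpha$, the skew shape $\lambda/\alpha$ has exactly $\|\lambda\|$ boxes of each color, and
\begin{equation}\label{QuotT}
\core({}^t\lambda)={}^t\alpha,\qquad ({}^t\lambda)^{(i)}={}^t\big(\lambda^{(-1-i)}\big).
\end{equation}

Given $k\in\ZZ/r\ZZ$, we write $\alpha^*:=w_0\sigma^{-k}\alpha$.
This core has charges $(c_{k-1-i})$, so $\alpha^{**}=\alpha$.
Only $k=0$ is needed for Theorem \ref{Main}.

\begin{lem}[cf.\ {\cite[\S2.1]{RW}}]\label{CoreLem}
Let $\mu\in\PP_{\alpha^*}$, and let $N\equiv k$ be large.
\begin{enumerate}
\item The residues of $j-1-\mu_j$, $1\le j\le N$, are a rearrangement of those of the $\beta_j(\alpha)$.
\item The cores $\alpha$ and $\alpha^*$ have the same boxes of color $k$.
\end{enumerate}
\end{lem}

\begin{proof}
The reflection $p\mapsto N-1-p$ of $\{0,\dots,N-1\}$ shows that $N_i(\alpha^*)=N_{N-1-i}(\alpha)$.
The left side counts the $j$ with $j-1-\mu_j\equiv i$, and the right side counts those with $\beta_j(\alpha)\equiv i$.
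This proves (1).
It also shows that the beads of $\alpha$ and $\alpha^*$ have the same multiset of levels.
A partition has $\#\{j\mid\beta_j\ge N-c\}-\#\{j\mid j\le c\}$ boxes of content $c$, where $1\le j\le N$.
For $c\equiv k$, this number depends only on the levels, which proves (2).
\end{proof}

\subsection{Symmetric functions}
Let $\Lambda_n$ and $\Lambda_{\le n}$ be the parts of $\Lambda$ of degree $n$ and of degree at most $n$.
Put
\[
S_\mu:=\prod_{i\in\ZZ/r\ZZ} s_{\mu^{(i)}}[X^{(i)}].
\]
For each core $\alpha$, the $S_\mu$ with $\mu\in\PP_\alpha$ form a basis of $\Lambda$.

\subsubsection{Colored plethysm}
The ring $\ZZ[q^{\pm1},t^{\pm1},(1-q^r)^{-1},(1-t^r)^{-1}]$ is graded by color, and $1-q$ and $1-t$ are units in it.
An \textit{alphabet} is an element of this ring, possibly with further variables adjoined, each having an assigned color.
From now on, $[Y]_i$ denotes the color $i$ part of an alphabet $Y$.
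For $f\in\Lambda$, let $f\{Y\}$ be the result of the plethystic substitution $X^{(i)}\mapsto[Y]_{-i}$.

We give the variables of $X^{(i)}$ the color $-i$ and set $X=\sum_iX^{(i)}$.
Then $f\{X\}=f$, and substitutions compose in the usual way.
Define
\[
\Ker(X,Y):=\Omega\big[-[XY/M]_0\big].
\]
The notation of \cite{RW} translates as follows:
\begin{equation}\label{Dict}
\begin{gathered}
f[\iota D_\lambda^\bullet]=f\{D_\lambda\},\qquad \TT[X^{(0)}]f=f\{X+1\},\\
f[(1-q\sigma^{-1})X^\bullet]=f\{(1-q)X\},\qquad f[(1-t^{-1}\sigma^{-1})X^\bullet]=f\{(1-t^{-1})X\},\\
\EE_\lambda=\Ker(X,D_\lambda),\qquad \Omega\left[\frac{X^{(0)}}{(1-q\sigma^{-1})(t\sigma-1)}\right]=\Ker(X,1).
\end{gathered}
\end{equation}

\subsubsection{Two involutions}
Let $\tau$ exchange $q$ and $t$, let the bar invert $q$ and $t$, and let both send $X^{(i)}$ to $X^{(-i)}$.
Both involutions negate colors, so $\tau(f\{Y\})=(\tau f)\{\tau Y\}$ and $\overline{f\{Y\}}=\bar f\{\overline Y\}$.
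We set $f^\dagger:=\bar f\{-X\}$.
By \eqref{QuotT}, $\tau S_{{}^t\mu}=\prod_is_{{}^t(\mu^{(i)})}[X^{(i+1)}]$.
The substitution $X\mapsto-qX$ sends $X^{(i+1)}$ to $-qX^{(i)}$, and hence
\begin{equation}\label{SchurT}
(\tau S_{{}^t\mu})\{-qX\}=(-q)^{\|\mu\|}S_\mu .
\end{equation}

\subsection{Wreath Macdonald polynomials}
\begin{defn}[\cite{Haiman}]\label{HDef}
For $\lambda\in\PP_\alpha$, the \textit{wreath Macdonald polynomial} $H_\lambda$ is the element of $\Lambda$ satisfying
\begin{enumerate}
\item[(H1)] $H_\lambda\{(1-q)X\}\in\spn\{S_\mu\mid\mu\in\PP_\alpha,\ \mu\ge\lambda\}$;
\item[(H2)] $H_\lambda\{(1-t^{-1})X\}\in\spn\{S_\mu\mid\mu\in\PP_\alpha,\ \mu\le\lambda\}$;
\item[(H3)] $H_\lambda\{1\}=1$.
\end{enumerate}
\end{defn}
In Section \ref{DualSec}, we prove that $H_\lambda$ exists and is unique, and that $\{H_\lambda\}_{\lambda\in\PP_\alpha}$ is a basis.

\subsection{Orthogonality}
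The material of this subsection is standard (cf.\ \cite[\S2.4]{RW}) and is needed only in Section \ref{TeslerSec}.
If $U$ and $V$ are alphabets with $UV=-1/M$, the Cauchy identity gives
\[
\Ker(X,Y)=\sum_{\mu\in\PP_\alpha}S_\mu\{UX\}\,\bar S_\mu\{VY\}.
\]
So $\Ker$ is the reproducing kernel of a nondegenerate symmetric bilinear form on $\Lambda$, for which different degrees are orthogonal and the bases $S_\mu\{UX\}$ and $\bar S_\mu\{VX\}$ are dual.
Since $\Ker(X,Y+1)=\Ker(X,1)\Ker(X,Y)$, we have
\begin{equation}\label{Pairing}
\langle f,\Ker(X,Y)\rangle=f\{Y\},\qquad \langle f,\Ker(X,1)\,g\rangle=\langle f\{X+1\},g\rangle .
\end{equation}

\begin{lem}\label{Orth}
If $\lambda\ne\nu$ lie in $\PP_\alpha$, then $\langle H_\nu^\dagger,H_\lambda\rangle=0$.
\end{lem}

\begin{proof}
Take $U=1/(1-q)$ and $V=1/(t-1)$.
By (H1), $H_\lambda$ is a combination of the $S_\mu\{UX\}$ with $\mu\ge\lambda$.
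By (H2), $H^\dagger_\nu$ is a combination of the $\bar S_\mu\{VX\}$ with $\mu\le\nu$.
So the pairing vanishes unless $\lambda\le\nu$.

Now take $U=1/(1-t^{-1})$ and $V=1/(t(1-q))$.
Then $H_\lambda$ is a combination of the $S_\mu\{UX\}$ with $\mu\le\lambda$, and $H_\nu^\dagger$ of the $\bar S_\mu\{qtVX\}$ with $\mu\ge\nu$.
As $qt$ has color $0$, it only rescales $\bar S_\mu$.
So the pairing vanishes unless $\nu\le\lambda$.
\end{proof}

\section{Difference operators}\label{OpSec}
In this section, $N$ is any positive integer, and partitions have at most $N$ parts.

\subsection{Setup}
\subsubsection{Colored points}
A \textit{colored number} is a pair $(x,\gamma)$, where $x$ is a nonzero scalar or a variable and $\gamma\in\ZZ/r\ZZ$.
To multiply colored numbers, we multiply the values and add the colors.
A monomial $q^at^b$ is a colored number of color $b-a$.
A \textit{point} is a tuple $y=(y_1,\dots,y_N)$ of colored numbers $y_j=(x_j,\gamma_j)$.
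We also use $y$ for the alphabet $y_1+\dots+y_N$.

We regard polynomials in $w_1,\dots,w_N$ as functions of $y$, by extending linearly the rule
\[
w^\beta(y):=\begin{cases}\prod_jx_j^{\lfloor\beta_j/r\rfloor}&\text{if $\beta_j\equiv\gamma_j$ for all $j$,}\\0&\text{otherwise.}\end{cases}
\]
This identifies the vector space $\KK[w_1,\dots,w_N]$ with the space of functions that are polynomial in $x$ for each choice of colors.
The identification commutes with permutations, and multiplication by $w_j^r$ becomes multiplication by $x_j$.
Products of functions of $y$ are always taken pointwise.

\subsubsection{Alternants}
Let $\Alt$ be the space of alternating polynomials, with its basis $\Delta_\nu:=\det\big(w_j^{\beta_i(\nu)}\big)$.
An element of $\Alt$ vanishes at every point with two equal coordinates.

Say that $y$ has \textit{type} $\alpha$ if its colors are a rearrangement of the residues of the $\beta_j(\alpha)$.
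Every point has exactly one core as its type.
For $\nu\in\PP_\alpha$, the function $\Delta_\nu$ vanishes at points of any other type.
At a point of type $\alpha$, the determinant splits into one block for each color, and the bialternant formula gives
\begin{equation}\label{Bialt}
\Delta_\alpha(y)=\pm\prod_{\substack{i<j\\ \gamma_i=\gamma_j}}(x_i-x_j),\qquad
\Delta_\nu(y)=\pm\,t^{(N-1)\|\nu\|}\,\Delta_\alpha(y)\,S_\nu\{t^{1-N}y\}.
\end{equation}
The factor $t^{1-N}$ is there to send $X^{(i)}$ to the coordinates of color $N-1-i$, which correspond to runner $i$.
The second sign does not depend on $y$, since $\Delta_\nu$ and $\Delta_\alpha$ are both alternating.

\subsubsection{The operators $A_m$}
For a colored number $(x,\gamma)$, define
\[
(\theta,\ \phi,\ \phi^*):=\begin{cases}(1-x,\ x,\ x-1)&\text{if }\gamma=0,\\(1,\ 1,\ 1)&\text{otherwise.}\end{cases}
\]
Put $b(\xi):=\theta(\xi/t)/\theta(q\xi)$ for a colored number $\xi$.
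Explicitly,
\[
b(y_i/y_j)=\frac{x_j-t^{-1}x_i}{x_j-qx_i}\quad\text{if }\gamma_i=\gamma_j+1,\qquad\qquad b(y_i/y_j)=1\quad\text{otherwise.}
\]
For $I\subset\{1,\dots,N\}$, let $q^Iy$ be the point obtained by multiplying $y_i$ by $q$ for each $i\in I$.
This lowers the colors of those coordinates by one.
For $g\in\Alt$ and $0\le m\le N$, set
\begin{equation}\label{ADef}
(A_mg)(y):=\sum_{|I|=m}a_I(y)\,g(q^Iy),\qquad
a_I(y):=\prod_{i\in I}\phi(y_i)\prod_{i\in I,\ j\notin I}b(y_i/y_j).
\end{equation}
We define $A_m^*$ and $a_I^*$ by replacing $\phi$ with $\phi^*$, and $A_m^\circ$ by replacing $\phi$ with $1$.

Each summand in \eqref{ADef} is a polynomial.
Indeed, its denominators $x_j-qx_i$ are pairwise coprime, and where one of them vanishes, the point $q^Iy$ has two equal coordinates.
The sum is alternating, so all three families of operators preserve $\Alt$.

\subsection{Triangularity}
\begin{lem}\label{Tri}
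The alternant $A_m\Delta_\nu$ is a combination of the $\Delta_\kappa$ with $\kappa\le\nu+(1^m)$, and the coefficient of $\Delta_{\nu+(1^m)}$ is $\doteq1$.
The difference $A_m^*\Delta_\nu-A_m\Delta_\nu$ is a combination of the $\Delta_\kappa$ with $|\kappa|<|\nu|+m$.
\end{lem}

\begin{proof}
In one variable, the operation $g(y)\mapsto\phi(y)g(qy)$ sends $w^n$ to $q^{\lfloor n/r\rfloor}w^{n+1}$.
Using $\phi^*$ instead adds only a term of lower degree.
Within each choice of colors, a factor $b$ is either $1$ or $(w_j^r-t^{-1}w_i^r)/(w_j^r-qw_i^r)$.
Multiplying by such a factor preserves homogeneity, the degree in any subset of the variables, and the lexicographically leading monomial, whose coefficient changes by a monomial in $q,t$.

The second claim follows at once.
Also, the summand of $A_m\Delta_\nu$ indexed by $I$ has degree at most
\[
\beta_1(\nu)+\dots+\beta_s(\nu)+\#\{i\in I\mid i\le s\}
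\]
in $w_1,\dots,w_s$.
Thus it can contain $w^{\beta(\kappa)}$ only if $\kappa\le\nu+(1^m)$.
Equality requires $I=\{1,\dots,m\}$, and in that case $w^{\beta(\kappa)}$ is its leading monomial.
\end{proof}

\subsection{Commutativity}
\begin{lem}\label{Comm}
The operators $A_m$ commute with one another, and so do the $A_m^*$.
\end{lem}

\begin{proof}
Expand $(A_mA_{m'}g)(y)$ as a sum over pairs $(I,I')$.
Put $J=I\cap I'$, $L_1=I\setminus I'$, $L_2=I'\setminus I$, and $L=L_1\cup L_2$, and let $K$ be the complement of $I\cup I'$.
The argument of $g$ depends only on $J$ and $L$.
The coefficient $a_I(y)a_{I'}(q^Iy)$ is the product of
\[
\prod_{i\in J}\phi(y_i)\phi(qy_i)\prod_{i\in L}\phi(y_i)
\prod_{(i,j)\in (J\times L)\cup(L\times K)}b(y_i/y_j)\prod_{(i,j)\in J\times K}b(y_i/y_j)\,b(qy_i/y_j),
\]
which also depends only on $J$ and $L$, and
\[
F(L_1,L_2):=\prod_{i\in L_1,\ j\in L_2}b(y_i/y_j)\,b\big(y_j/(qy_i)\big).
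\]
The same holds with $\phi^*$ or $1$ in place of $\phi$.
Let $F_d(L)$ be the sum of $F(L_1,L_2)$ over the splittings of $L$ with $|L_1|=d$.
It suffices to prove that $F_d(L)=F_{|L|-d}(L)$.

We use induction on $|L|$, the case $L=\varnothing$ being trivial.
Only the coordinates in $L$ are involved, so we may take $L=\{1,\dots,N\}$.
Put $R=F_d(L)-F_{N-d}(L)$.
In the commutator of $A_d^\circ$ and $A^\circ_{N-d}$, the terms with $J\ne\varnothing$ cancel by induction, which leaves
\[
\big([A_d^\circ,A_{N-d}^\circ]\,g\big)(y)=R(y)\,g(qy).
\]
Fix the colors of $y$, and take $g=\Delta_\alpha$, where $\alpha$ is the type of $qy$.
Then $g(qy)$ is a nonzero multiple of the product in \eqref{Bialt}.
That product divides the left side, which lies in $\Alt$.
So $R$ is a polynomial in $x$.
It is homogeneous of degree $0$, and therefore constant.

To find the constant, use the symmetry of $R$ to assume $0\le\gamma_1\le\dots\le\gamma_N<r$.
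Put $x_j=\varepsilon^j$ and let $\varepsilon\to0$.
Then $b(y_i/y_j)\to(qt)^{-1}$ if $i<j$ and $\gamma_i\equiv\gamma_j+1$, while $b(y_j/(qy_i))\to(qt)^{-1}$ if $j<i$ and $\gamma_i=\gamma_j$.
All other factors tend to $1$.
For $r=1$, every term of $F_d(L)$ and of $F_{N-d}(L)$ tends to $(qt)^{-d(N-d)}$, so $R=0$.

For $r\ge2$, sort the indices into lists.
Each color $1,\dots,r-2$ gets its own increasing list.
One more list consists of the indices of color $r-1$ in increasing order, followed by those of color $0$ in increasing order.
Then $F(L_1,L_2)\to(qt)^{-e}$, where $e$ counts the pairs $(i,j)\in L_1\times L_2$ in a common list with $j$ before $i$.
Reversing every list and exchanging $L_1$ with $L_2$ preserves $e$ and replaces $d$ with $N-d$.
Hence $R=0$.
\end{proof}

\subsection{Action on evaluations}
To a partition $\mu$ we attach the two points
\[
y_\mu:=\big(q^{\mu_j}t^{j-1}\big)_{j=1}^N,\qquad z_\mu:=\big(q^{-\mu_j}t^{N-j}\big)_{j=1}^N.
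\]
Each has distinct coordinates, and $z_\mu$ has type $\core(\mu)$.
By \eqref{DRows},
\begin{equation}\label{Nodes}
t^{-N}(t-1)\,y_\mu=1+t^{-N}D_\mu,\qquad t^{-N}\big(1+(t-1)z_\mu\big)=-\overline D_\mu .
\end{equation}
Let $\mu\pm I$ be the result of adding $\pm1$ to $\mu_i$ for each $i\in I$, so that $q^Iy_\mu=y_{\mu+I}$ and $q^Iz_\mu=z_{\mu-I}$.

\begin{lem}\label{Strips}
The coefficients $a_I(y_\mu)$ and $a_I^*(z_\mu)$ are finite, and the following hold.
\begin{enumerate}
\item We have $a_I(y_\mu)\ne0$ if and only if $\mu+I$ is a partition, and $a^*_I(z_\mu)\neq0$ if and only if $\mu-I$ is a partition.
\item There are $W(\mu)\in\KK^\times$ with $W(\varnothing)=1$ such that, whenever $\mu$ and $\mu+I$ are partitions,
\[
a_I^*(z_{\mu+I})=a_I(y_\mu)\,\frac{W(\mu+I)}{W(\mu)}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The only pole of $b$ is at $q^{-1}$, and its only zero is at $t$.
A ratio of two coordinates of $y_\mu$ or of $z_\mu$ contains a nonzero power of $t$, so no pole occurs.
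The ratio of the $i$th coordinate to the $j$th equals $t$ exactly when $\mu_i=\mu_j$ and either $j=i-1$ (for $y_\mu$) or $j=i+1$ (for $z_\mu$).
Finally, $\phi^*$ vanishes at the $i$th coordinate of $z_\mu$ exactly when $i=N$ and $\mu_N=0$.
This proves (1).

For (2), take
\[
W(\mu):=\prod_{i=1}^N\prod_{e=1}^{\mu_i}\frac{\phi^*(q^{-e}t^{N-i})}{\phi(q^{e-1}t^{i-1})}\ \prod_{i<j}\ \prod_{e=1}^{\mu_i-\mu_j}\frac{b(q^{-e}t^{j-i})}{b(q^{e-1}t^{i-j})},
\]
in which every factor is finite and nonzero.
The first product accounts for the factors $\phi$ and $\phi^*$.
Consider a pair $i<j$, and put $d=\mu_i-\mu_j$.
Its contribution to $a_I^*(z_{\mu+I})/a_I(y_\mu)$ is the factor with $e=d+1$ if only $i$ lies in $I$, the reciprocal of the factor with $e=d$ if only $j$ lies in $I$, and $1$ otherwise.
\end{proof}

\section{Interpolation and duality}\label{DualSec}

\subsection{The alternants $Q_\lambda$ and $Q_\lambda^*$}
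For a partition $\nu$ with at most $N$ parts, put $A^\nu:=A_{{}^t\nu_1}A_{{}^t\nu_2}\cdots$.
By Lemma \ref{Strips}(1),
\[
(A^\nu g)(y_\varnothing)=\sum_\kappa Z_{\nu\kappa}\,g(y_\kappa).
\]
Here $Z_{\nu\kappa}$ is a sum over the ways to build $\kappa$ from $\varnothing$ by adding vertical strips of sizes ${}^t\nu_1,{}^t\nu_2,\dots$, and a step from $\mu$ to $\mu+I$ contributes the factor $a_I(y_\mu)$.
A strip of size $m$ puts at most $\min(m,s)$ boxes in the first $s$ rows.
So $Z_{\nu\kappa}=0$ unless $\kappa\le\nu$.
Moreover, $Z_{\nu\nu}$ is the single nonzero term in which $\nu$ is built column by column.

We may therefore define
\[
C_\lambda:=\sum_{\nu\le\lambda}(Z^{-1})_{\lambda\nu}A^\nu,\qquad\text{which satisfies}\qquad (C_\lambda g)(y_\varnothing)=g(y_\lambda)\quad\text{for all }g\in\Alt .
\]
Let $C_\lambda^*$ be the same polynomial in the operators $A_m^*$, and set
\[
Q_\lambda:=C_\lambda\Delta_\varnothing,\qquad Q_\lambda^*:=C_\lambda^*\Delta_\varnothing .
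\]

\begin{prop}\label{QProp}
Let $\lambda$ and $\mu$ have at most $N$ parts.
\begin{enumerate}
\item We have $Q_\lambda(y_\mu)=Q_\mu(y_\lambda)$.
\item The alternant $Q_\lambda$ is the top degree component of $Q^*_\lambda$.
It is a combination of the $\Delta_\nu$ with $\nu\le\lambda$, and the coefficient of $\Delta_\lambda$ is $\doteq1/Z_{\lambda\lambda}$.
\item For $|\kappa|\le|\lambda|$, we have $Q_\lambda^*(z_\kappa)\ne0$ if and only if $\kappa=\lambda$.
\item An element of $\spn\{\Delta_\nu\mid|\nu|\le d\}$ is determined by its values at the $z_\kappa$ with $|\kappa|\le d$.
\item Only $\Delta_\nu$ with $\core(\nu)=\core(\lambda)$ occur in $Q_\lambda^*$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $Q_\lambda(y_\mu)=(C_\mu C_\lambda\Delta_\varnothing)(y_\varnothing)$, so (1) follows from Lemma \ref{Comm}.
Part (2) follows from Lemma \ref{Tri}, applied one column at a time.

By Lemma \ref{Strips}(1), evaluating $(\cdots A^*_{{}^t\nu_2}A^*_{{}^t\nu_1}\Delta_\varnothing)(z_\kappa)$ removes vertical strips of total size $|\nu|$ from $\kappa$.
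The value is thus $0$ if $|\kappa|<|\nu|$.
If $|\kappa|=|\nu|$, then by Lemma \ref{Strips}(2) the value is $W(\kappa)Z_{\nu\kappa}\Delta_\varnothing(z_\varnothing)$.
Hence $Q_\lambda^*(z_\kappa)=\delta_{\lambda\kappa}W(\lambda)\Delta_\varnothing(z_\varnothing)$ for $|\kappa|\le|\lambda|$.
Since $\Delta_\varnothing(z_\varnothing)\neq0$ by \eqref{Bialt}, this proves (3).

By (3), the matrix $\big(Q^*_\lambda(z_\kappa)\big)$ with $|\lambda|,|\kappa|\le d$ is triangular and invertible.
Its size is the dimension of the space in (4), which proves (4).
Finally, $\Delta_\nu(z_\kappa)=0$ unless $\core(\nu)=\core(\kappa)$.
Discarding from $Q_\lambda^*$ all $\Delta_\nu$ with $\core(\nu)\ne\core(\lambda)$ therefore changes none of the values in (3).
So (5) follows from (4).
\end{proof}

\subsection{Interpolation polynomials}
We now return to infinitely many variables.

\begin{prop}\label{Interp}
Let $\lambda\in\PP_\alpha$ have weight $n$.
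\begin{enumerate}
\item An element $f\in\Lambda_{\le n}$ is determined by the values $f\{-\overline D_\kappa\}$, for $\kappa\in\PP_\alpha$ with $\|\kappa\|\le n$.
There is a unique $J_\lambda\in\Lambda_{\le n}$ for which these values are $\delta_{\lambda\kappa}$.
\item Let $\widetilde H_\lambda$ be the degree $n$ component of $J_\lambda$.
For each large $N$, there is $\eta_\lambda\in\KK^\times$, depending on $N$, with
\begin{equation}\label{QH}
Q_\lambda(y)=\eta_\lambda\,\Delta_\alpha(y)\,\widetilde H_\lambda\{t^{-N}(t-1)y\}.
\end{equation}
\item The solutions of \textup{(H1)} and \textup{(H2)} are exactly the multiples of $\widetilde H_\lambda$, and $\{\widetilde H_\nu\}_{\nu\in\PP_\alpha}$ is a basis of $\Lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $N$ so large that every $\kappa\in\PP_\alpha$ of weight at most $n$ has at most $N$ parts.
Define
\[
(\Phi f)(y):=\Delta_\alpha(y)\,f\big\{t^{-N}(1+(t-1)y)\big\}.
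\]
This is the automorphism $f\mapsto f\{t^{-N}+(1-t^{-1})X\}$ of $\Lambda_{\le n}$, followed by the map $f\mapsto\Delta_\alpha(y)f\{t^{1-N}y\}$.
By \eqref{Bialt}, the second map sends $S_\nu$ to a nonzero multiple of $\Delta_\nu$.
So $\Phi$ is an isomorphism from $\Lambda_{\le n}$ onto $\spn\{\Delta_\nu\mid\nu\in\PP_\alpha,\ \|\nu\|\le n\}$.

By \eqref{Nodes}, $(\Phi f)(z_\kappa)=\Delta_\alpha(z_\kappa)f\{-\overline D_\kappa\}$, and $\Delta_\alpha(z_\kappa)\ne0$ exactly when $\kappa\in\PP_\alpha$.
Parts (3)--(5) of Proposition \ref{QProp} now give (1), and show that $\Phi J_\lambda$ is a nonzero multiple of $Q_\lambda^*$.
Taking top degree components gives (2).

By \eqref{QH} and Proposition \ref{QProp}(2),
\begin{equation}\label{Lower}
\widetilde H_\lambda\{(1-t^{-1})X\}\in v_\lambda S_\lambda+\spn\{S_\nu\mid\nu\in\PP_\alpha,\ \nu<\lambda\}
\end{equation}
for some $v_\lambda\in\KK^\times$.
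Thus the $\widetilde H_\nu$ form a basis, and those with $\nu\le\lambda$ span the solutions of (H2).

Since $\tau\overline D_\kappa=\overline D_{{}^t\kappa}$, the uniqueness in (1) gives $\tau J_{{}^t\lambda}=J_\lambda$, and so $\tau\widetilde H_{{}^t\lambda}=\widetilde H_\lambda$.
Write \eqref{Lower} for ${}^t\lambda$, apply $\tau$, and substitute $X\mapsto-qX$.
The left side becomes $\widetilde H_\lambda\{(1-q)X\}$.
By \eqref{SchurT}, it is a combination of the $S_\mu$ with $\mu\in\PP_\alpha$ and $\mu\ge\lambda$, in which $S_\lambda$ has nonzero coefficient.
So the $\widetilde H_\mu$ with $\mu\ge\lambda$ span the solutions of (H1).
The two spans meet in $\KK\widetilde H_\lambda$.
\end{proof}

\begin{rem}
For $r=N=2$, one finds $A_1^2\Delta_\varnothing=t^{-1}\Delta_{(2)}+\Delta_{(1,1)}$, $A_2\Delta_\varnothing=\Delta_{(1,1)}$, and $C_{(2)}=\frac{1-q/t}{1-t^{-2}}A_1^2-A_2$.
At points with colors $(1,0)$, it follows that $Q_{(2)}$ is proportional to $(t-q)x_1+(qt-1)x_2$.
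This is the value of $H_{(2)}=p_1[X^{(0)}]+q\,p_1[X^{(1)}]$ at $(t-1)y$.
\end{rem}

\subsection{Macdonald--Koornwinder duality}
Fix $k\in\ZZ/r\ZZ$, and let $u$ be a variable of color $-k$.
For $\lambda\in\PP_\alpha$, put
\[
\Pi_\lambda(u):=\prod_{\substack{\square\in\lambda/\alpha\\ \text{color }k}}(1-u\chi_\square),
\]
a polynomial of degree $\|\lambda\|$.
For $r>2$, the two formulas below are obtained in \cite[\S6.1]{RW} from the Tesler identities.

\begin{thm}\label{MK}
The polynomials $H_\lambda$ exist, and $H_\lambda$ is a nonzero multiple of $\widetilde H_\lambda$.
For $\lambda\in\PP_\alpha$ and $\mu\in\PP_{\alpha^*}$,
\begin{align}
H_\lambda\{1+uD_{\alpha^*}\}&=\Pi_\lambda(u),\label{Eval}\\
\Pi_\mu(u)\,H_\lambda\{1+uD_\mu\}&=\Pi_\lambda(u)\,H_\mu\{1+uD_\lambda\}.\label{Duality}
\end{align}
\end{thm}

\begin{proof}
Let $N\equiv k$ be large.
By Lemma \ref{CoreLem}(1), $y_\mu$ has type $\alpha$ and $y_\lambda$ has type $\alpha^*$.
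Hence $\rho_\lambda:=\Delta_{\alpha^*}(y_\lambda)/\eta_\lambda$ and $\rho_\mu:=\Delta_\alpha(y_\mu)/\eta_\mu$ are nonzero.
Inserting \eqref{QH} and \eqref{Nodes} into Proposition \ref{QProp}(1) gives
\begin{equation}\label{PreDual}
\rho_\mu\,\widetilde H_\lambda\{1+t^{-N}D_\mu\}=\rho_\lambda\,\widetilde H_\mu\{1+t^{-N}D_\lambda\}.
\end{equation}
It remains to see how $\rho_\lambda$ depends on $N$.

Put $\Theta(\kappa):=\prod_{i<j}\theta(y_i/y_j)$ at $y=y_\kappa$.
By \eqref{Bialt}, $\Delta_{\alpha^*}(y_\lambda)\doteq\Theta(\lambda)$.
Comparing coefficients of $\Delta_\lambda$ in \eqref{QH} gives $\eta_\lambda v_\lambda\doteq1/Z_{\lambda\lambda}$, where $v_\lambda$ is the constant in \eqref{Lower} and does not depend on $N$.
Thus $\rho_\lambda\doteq v_\lambda Z_{\lambda\lambda}\Theta(\lambda)$.

Now build $\lambda$ column by column.
For a step from $\kappa$ to $\kappa+I$, with $I=\{1,\dots,m\}$ and $y=y_\kappa$,
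\[
a_I(y)\,\frac{\Theta(\kappa+I)}{\Theta(\kappa)}\doteq\prod_{i\le m<j}\frac{\theta\big(y_i/(ty_j)\big)}{\theta(y_i/y_j)}.
\]
The factors with $j\le\ell:=\ell(\lambda)$ do not depend on $N$.
For $j>\ell$ we have $y_j=t^{j-1}$, while $y_i$ is the character $\chi$ of the box being added in row $i$.
So for each $i$, these factors telescope to $\theta(t^{-N}\chi)/\theta(t^{-\ell}\chi)$.
Multiplying over the columns,
\[
\rho_\lambda\doteq v'_\lambda\,\Theta(\varnothing)\prod_{\substack{\square\in\lambda\\ \text{color }k}}(1-t^{-N}\chi_\square),
\]
with $v_\lambda'\in\KK^\times$ independent of $N$.
The same formula holds for $\rho_{\alpha^*}$.
Take $\mu=\alpha^*$ in \eqref{PreDual}, so that $\widetilde H_\mu=1$.
By Lemma \ref{CoreLem}(2), the rational function
\[
R(u):=\widetilde H_\lambda\{1+uD_{\alpha^*}\}\big/\Pi_\lambda(u)
\]
satisfies $R(t^{-N})\doteq v'_\lambda/v'_{\alpha^*}$ for all large $N\equiv k$.

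We claim that $R$ is a nonzero constant.
Write $R=c\,u^dR_1(u)$ with $c\in\KK^\times$, $d\in\ZZ$, and $R_1(0)=1$.
For large $N$, the value $R_1(t^{-N})$ lies in the group $1+t^{-1}\QQ(q)[[t^{-1}]]$.
The ratio of two such values, with $N\equiv k$, has the form $\pm q^at^b$, and the only element of this form in the group is $1$.
So $R_1$ takes one value infinitely often, whence $R_1=1$.
Then $c\,u^d\Pi_\lambda(u)$ is a polynomial of degree at most $\|\lambda\|=\deg\Pi_\lambda$, and $\Pi_\lambda(0)=1$.
This forces $d=0$, proving the claim.

Setting $u=0$ shows that $\widetilde H_\lambda\{1\}=c\neq0$.
By Proposition \ref{Interp}(3), $H_\lambda:=\widetilde H_\lambda/c$ is the unique solution of (H1)--(H3), and \eqref{Eval} holds.
Returning to \eqref{PreDual}, the cases $\mu=\alpha^*$ and $\lambda=\alpha$ now give
\[
\rho_\lambda=\rho_{\alpha^*}\widetilde H_\lambda\{1\}\,\Pi_\lambda(t^{-N}),\qquad
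\rho_\mu=\rho_\alpha\widetilde H_\mu\{1\}\,\Pi_\mu(t^{-N}),\qquad \rho_\alpha=\rho_{\alpha^*}.
\]
So \eqref{PreDual} is \eqref{Duality} at $u=t^{-N}$.
Both sides of \eqref{Duality} are polynomials in $u$, and they agree at infinitely many values.
\end{proof}

\section{Tesler identity}\label{TeslerSec}

\subsection{Setup}
Define
\[
G_\lambda:=\Ker(X,1)\,H_\lambda\{X+1\},
\]
and let $G_{\lambda,n}$ and $\EE_{\lambda,n}$ be the degree $n$ components of $G_\lambda$ and $\EE_\lambda$.
Since $f^\dagger\{D_\kappa\}=\overline{f\{-\overline D_\kappa\}}$, Proposition \ref{Interp} has the following consequence.
\begin{itemize}
\item[($*$)] An element $f\in\Lambda_{\le n}$ is determined by the values $f\{D_\kappa\}$, for $\kappa\in\PP_\alpha$ with $\|\kappa\|\le n$.
If $\nu\in\PP_\alpha$ has weight $n$ and these values vanish for all $\kappa\ne\nu$, then $f\in\KK J_\nu^\dagger$, so the degree $n$ component of $f$ lies in $\KK H_\nu^\dagger$.
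\end{itemize}
By \eqref{Pairing}, $\langle f,\EE_\lambda\rangle=f\{D_\lambda\}$.
Hence ($*$) implies that the $\EE_{\lambda,n}$ with $\lambda\in\PP_\alpha$ span $\Lambda_n$.

\begin{prop}\label{LProp}
For each core $\alpha$, there is a degree preserving linear operator $L_\alpha$ on $\Lambda$ with $L_\alpha\EE_\lambda=G_\lambda$ for all $\lambda\in\PP_\alpha$.
For every $k$, the adjoint of $\sigma^{-k}L_\alpha$ is $\sigma^{-k}L_{\alpha^*}$.
In particular, the adjoint of $L_\alpha$ is $L_{w_0\alpha}$.
\end{prop}

\begin{proof}
Let $\lambda\in\PP_\alpha$ and $\mu\in\PP_{\alpha^*}$, and let $u$ have color $-k$.
Since $-D_\mu/M=1/M-B_\mu$,
\[
G_\lambda\{uD_\mu\}=\Omega\big[u\,[1/M-B_{\alpha^*}]_k\big]\;\Pi_\mu(u)\,H_\lambda\{1+uD_\mu\}.
\]
By Lemma \ref{CoreLem}(2) and \eqref{Duality}, this equals $G_\mu\{uD_\lambda\}$.
For $f\in\Lambda_n$, we have $f\{uY\}=u^n(\sigma^{-k}f)\{Y\}$.
Comparing coefficients of $u^n$ therefore gives
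\begin{equation}\label{Sym}
\langle\sigma^{-k}G_{\lambda,n},\EE_{\mu,n}\rangle=\langle\EE_{\lambda,n},\sigma^{-k}G_{\mu,n}\rangle .
\end{equation}
The $\EE_{\mu,n}$ span $\Lambda_n$, so by \eqref{Sym} any linear relation among the $\EE_{\lambda,n}$ also holds among the $G_{\lambda,n}$.
The $\EE_{\lambda,n}$ also span $\Lambda_n$, so $L_\alpha$ is well defined.
The adjunction is then \eqref{Sym}.
\end{proof}

\subsection{Proving the identity}
\begin{proof}[Proof of Theorem \ref{Main}]
Take $k=0$.
For $\lambda\in\PP_\alpha$, the coefficient of $u^{\|\lambda\|}$ in \eqref{Eval} is
\[
H_\lambda\{D_{w_0\alpha}\}=\prod_{\substack{\square\in\lambda/\alpha\\ \text{color }0}}(-\chi_\square),
\]
which is the first assertion.
Given this and \eqref{Dict}, the second assertion says that $\nabla_\alpha G_\lambda=\EE_\lambda$.
We must therefore show that $L_\alpha=\nabla_\alpha^{-1}$.

By Proposition \ref{LProp} and \eqref{Pairing}, for $f\in\Lambda$ and $\lambda\in\PP_\alpha$,
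\begin{equation}\label{Key}
(L_{w_0\alpha}f)\{D_\lambda\}=\langle f,G_\lambda\rangle=\big\langle f\{X+1\},H_\lambda\{X+1\}\big\rangle .
\end{equation}
Let $\nu\in\PP_\alpha$, and take $f=H_\nu^\dagger\{X-1\}$.
The right side of \eqref{Key} is then $\langle H^\dagger_\nu,H_\lambda\{X+1\}\rangle$.
It vanishes by degree if $\|\lambda\|<\|\nu\|$, and by Lemma \ref{Orth} if $\|\lambda\|=\|\nu\|$ and $\lambda\ne\nu$.
By ($*$), the degree $\|\nu\|$ component of $L_{w_0\alpha}f$, which is $L_{w_0\alpha}H_\nu^\dagger$, lies in $\KK H_\nu^\dagger$.

Thus $L_{w_0\alpha}$ is diagonal in the basis $\{H_\nu^\dagger\}_{\nu\in\PP_\alpha}$.
By Lemma \ref{Orth}, its adjoint $L_\alpha$ is diagonal in the basis $\{H_\nu\}_{\nu\in\PP_\alpha}$, say $L_\alpha H_\nu=l_\nu H_\nu$.
To find $l_\nu$, apply \eqref{Key} with $\alpha$ replaced by $w_0\alpha$, with $\lambda=w_0\alpha$, and with $f=H_\nu$.
Since $H_{w_0\alpha}=1$, we obtain
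\[
l_\nu\,H_\nu\{D_{w_0\alpha}\}=\langle H_\nu\{X+1\},1\rangle=H_\nu\{1\}=1.
\]
By the first assertion, this says that $L_\alpha=\nabla_\alpha^{-1}$.
\end{proof}

\subsection{Shifted versions}
\begin{proof}[Proof of Theorem \ref{Shifted}]
Since $\Ker(uX,Y)=\Ker(X,uY)$, the operator $\sigma^{-k}$ is self-adjoint.
By Proposition \ref{LProp}, $\sigma^{-k}L_\alpha$ is the adjoint of $\sigma^{-k}L_{\alpha^*}$, and that adjoint is $L_{w_0\alpha^*}\sigma^{-k}$.
As $w_0\alpha^*=\sigma^{-k}\alpha$ and $L_\alpha=\nabla_\alpha^{-1}$, we get $\sigma^{-k}\nabla_\alpha\sigma^k=\nabla_{\sigma^{-k}\alpha}$.
The displayed identity follows by applying $\sigma^{-k}$ to Theorem \ref{Main}.
\end{proof}

\end{document}
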